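\documentclass[12pt,a4paper]{article}

\title{Frobenius homomorphisms and maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Adding the values of a function at $n$ points of a space $X$ defines a
linear functional on an algebra $A$ of functions on $X$. For the regular
functions on an affine variety, or the continuous functions on a compact
Hausdorff space, the functionals obtained when $n=1$ are just the ring
homomorphisms. Buchstaber and Rees \cite{BR1} found the answer for every
$n$. The functionals are the {\it Frobenius $n$-homomorphisms}, the
solutions of $f(1)=n$ and $\Phi_{n+1}(f)=0$, where the maps
$\Phi_k(f):A^{\otimes k}\to{\bf C}$ are given by a formula of Frobenius
\cite{F}. The set $\Phi_n(A)$ of solutions is therefore a copy of the
symmetric product ${\rm Sym}^n(X)=X^n/\Sigma_n$. The substance of their
theorem is that every Frobenius $n$-homomorphism $A\to{\bf C}$ is a sum
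of $n$ ring homomorphisms.

This paper obtains the theorem by choosing a maximal ideal. Put
$$\Delta(a)=a\otimes1\otimes\dots\otimes1+\dots+
1\otimes\dots\otimes1\otimes a\in A^{\otimes n}.$$
The equation $\Phi_{n+1}(f)=0$ says precisely that $\Phi_n(f)$ vanishes on
the ideal generated by the elements $\Delta(a)-f(a)$. The equation
$f(1)=n$ shows that $\Phi_n(f)$ does not vanish at $1$. So the ideal is
proper, and modulo any maximal ideal containing it the $n$ terms of
$\Delta$ become the $n$ homomorphisms we want. The argument applies to
every commutative algebra, with no finiteness or continuity hypothesis.

The original proof has two stages. First, an identity on partitions,
proved with hypergeometric polynomials, shows that $\Phi_n(f)/n!$ is
multiplicative on the algebra ${\cal S}^nA$ of symmetric tensors. Second,
homomorphisms on ${\cal S}^nA$ are identified with points of
${\rm Sym}^n(X)$. This uses invariant theory and the Nullstellensatz for
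varieties, and a density argument for compact spaces (see \cite{BR2},
which also discusses a constructive proof in the compact case). The
shortest earlier treatment known to us is by Khudaverdian and Voronov
\cite{KV}. They replace the first stage by a study of the series
$\exp f(\ln(1+az))$ and an associated Berezinian, followed by
polarisation. Another route is through the theory of pseudocharacters of
Taylor \cite{T} and Rouquier \cite{R}, which covers non-commutative
algebras and rests on matrix invariants or on the structure theory of
algebras. The proof given here needs neither stage and none of these
tools. The multiplicativity on ${\cal S}^nA$, for an arbitrary commutative
target, is a separate short consequence of the same observation.

What we offer as new is the proof, not the statements. The recursion
(1.2) is due to Frobenius. Lemma (2.1) is the classical expression of
monomial symmetric functions by power sums, whose relevance is credited
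in \cite{BR1} to Haiman. That the $\Delta(a)$ generate ${\cal S}^nA$ is
also classical (compare \cite[Chapter II]{W}), and the correspondence
$F\mapsto F\Delta$ in (2.3) is the one used in \cite{BR3} and \cite{KV}.
Our quotient of $A^{\otimes n}$ is analogous to the Galois closure of a
ring extension of rank $n$ defined by Bhargava and Satriano \cite{BS}.
The point that we have not seen elsewhere is the use of $\Phi_n(f)$
itself to show that this quotient is non-zero. All the facts about
$\Phi_k(f)$ that we need are proved below.

\bigskip
There are three sections:

\begin{enumerate}
\item Writes the Frobenius recursion as an identity in the algebra
$A^{\otimes n}$.

\item Proves the decomposition theorem and, independently, the theorem
on symmetric tensors.

\item Deduces the descriptions of symmetric products of affine varieties
and of compact Hausdorff spaces.
\end{enumerate}

\bigskip
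\begin{center}
{\bf \S 1 An identity on tensors}
\end{center}

Algebras are commutative, associative, unital and over ${\bf C}$. Ring
homomorphisms are ${\bf C}$-linear and unital, tensor products are
algebraic, and $n\geq1$. For $a\in A$, let $a^{(i)}\in A^{\otimes k}$ be
the tensor with $a$ in the $i$th place and $1$ elsewhere. Put
$\Delta_k(a)=a^{(1)}+\dots+a^{(k)}$ and $\Delta=\Delta_n$.

\bigskip\noindent{\bf (1.1) Definition}
{\it Let $f:A\to B$ be a linear map between algebras. The linear maps
$\Phi_k(f):A^{\otimes k}\to B$ are given by $\Phi_0(f)(1)=1$ and
$$\Phi_k(f)(a_1\otimes\dots\otimes a_k)=
\sum_{\sigma\in\Sigma_k}{\rm sgn}(\sigma)\prod_{\gamma}
f\Big(\prod_{i\in\gamma}a_i\Big),$$
where $\gamma$ runs over the cycles of $\sigma$, fixed points included.
We call $f$ a {\bf Frobenius $n$-homomorphism} if $f(1)=n$ and
$\Phi_{n+1}(f)=0$.}

\medskip
Note that $\Phi_k(Gf)=G\,\Phi_k(f)$ for any ring homomorphism $G$ defined
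on $B$. In particular, enlarging $B$ does not change $\Phi_k(f)$.

\bigskip\noindent{\bf (1.2) Lemma}
{\it For $a\in A$ and $t\in A^{\otimes k}$,}
$$\Phi_{k+1}(f)(a\otimes t)=f(a)\,\Phi_k(f)(t)-\Phi_k(f)(\Delta_k(a)\,t).$$

\noindent\underline{Proof}

\noindent
Take $t=a_1\otimes\dots\otimes a_k$ and give $a$ the index $0$. The
permutations of $\{0,\dots,k\}$ that fix $0$ contribute
$f(a)\Phi_k(f)(t)$. Those that send $0$ to $i\geq1$ arise, once each, by
inserting $0$ just before $i$ in the cycles of a permutation of
$\{1,\dots,k\}$. The insertion reverses the sign and replaces $a_i$ by
$aa_i$, so they contribute $-\Phi_k(f)(a^{(i)}t)$.

\bigskip\noindent{\bf (1.3) Proposition}
{\it If $f:A\to B$ is a Frobenius $n$-homomorphism then, for all $a\in A$
and $t\in A^{\otimes n}$,}
$$\Phi_n(f)(\Delta(a)\,t)=f(a)\,\Phi_n(f)(t)
\qquad\mbox{\it and}\qquad \Phi_n(f)(1)=n!.$$

\noindent\underline{Proof}

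\noindent
The first equation is (1.2) with $k=n$. Taking $a=1$ and $t=1$ in (1.2)
gives $\Phi_{k+1}(f)(1)=(n-k)\Phi_k(f)(1)$, and hence the second.

\bigskip
\begin{center}
{\bf \S 2 Sums of ring homomorphisms}
\end{center}

We begin with the easy direction.

\bigskip\noindent{\bf (2.1) Lemma}
{\it If $f=f_1+\dots+f_n$, where the $f_i:A\to B$ are ring homomorphisms,
then
$$\Phi_k(f)(a_1\otimes\dots\otimes a_k)=
\sum_{i_1,\dots,i_k\ {\rm distinct}}f_{i_1}(a_1)\cdots f_{i_k}(a_k).$$
Consequently $f$ is a Frobenius $n$-homomorphism and, for $a\in A$,}
$$\prod_{i=1}^n\big(z-f_i(a)\big)=
\sum_{k=0}^n\frac{(-1)^k}{k!}\,\Phi_k(f)(a^{\otimes k})\,z^{n-k}.
\eqno(*)$$

\noindent\underline{Proof}

\noindent
Use induction on $k$, starting from $k=0$. Multiply the formula for
$t=a_1\otimes\dots\otimes a_k$ by $f(a)=\sum_{i_0}f_{i_0}(a)$. The terms
with $i_0=i_j$ add up to $\Phi_k(f)(a^{(j)}t)$, so the subtraction in
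(1.2) leaves exactly the terms with $i_0,\dots,i_k$ distinct. This proves
the formula. For $k=n+1$ the sum is empty. When every $a_j$ equals $a$,
it is $k!$ times the $k$th elementary symmetric function of the $f_i(a)$,
which gives $(*)$.

\bigskip\noindent{\bf (2.2) Theorem}
{\it Let $A$ be any commutative algebra. A linear map $f:A\to{\bf C}$ is a
Frobenius $n$-homomorphism if and only if it is a sum of $n$ ring
homomorphisms $A\to{\bf C}$. The summands are unique up to order.}

\medskip\noindent\underline{Proof}

\noindent
Such a sum is a Frobenius $n$-homomorphism by (2.1).

Conversely, let $f$ be a Frobenius $n$-homomorphism and let
$J\subset A^{\otimes n}$ be the ideal generated by all the elements
$\Delta(a)-f(a)$. By (1.3), $\Phi_n(f)$ vanishes on $J$ but not at $1$. So
$J$ lies in a maximal ideal $M$. Let $K$ be the field $A^{\otimes n}/M$,
which contains ${\bf C}$, and define ring homomorphisms $f_i:A\to K$ by
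$f_i(a)=a^{(i)}+M$. Since $\Delta(a)-f(a)\in M$, we have
$$f=f_1+\dots+f_n.$$
By $(*)$, each $f_i(a)$ is a root of a monic polynomial with complex
coefficients. As $K$ is a field and ${\bf C}$ is algebraically closed,
$f_i(a)\in{\bf C}$.

For uniqueness, take two decompositions of $f$ and a ring homomorphism
$g:A\to{\bf C}$. For each summand $h\neq g$ in either of them, choose
$b\in A$ with $h(b)\neq g(b)$ and form $(b-h(b))/(g(b)-h(b))$. The product
$e$ of these elements has $g(e)=1$ and $h(e)=0$ for all such $h$. So $g$
occurs exactly $f(e)$ times in each decomposition.

\bigskip
This completes the proof of the main result, which contains Theorems
(3.2) and (3.4) of \cite{BR1}. The next theorem is the form of the result
treated in \cite{KV}, and it contains Theorem (2.8) of \cite{BR1}. Here
${\cal S}^nA$ is the subalgebra of $A^{\otimes n}$ fixed by $\Sigma_n$.

\bigskip\noindent{\bf (2.3) Theorem}
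{\it The elements $\Delta(a)$ generate the algebra ${\cal S}^nA$. For any
algebra $B$, the rule $F\mapsto F\Delta$ is a bijection from the ring
homomorphisms ${\cal S}^nA\to B$ to the Frobenius $n$-homomorphisms
$A\to B$. Its inverse sends $f$ to the restriction of $\Phi_n(f)/n!$.}

\medskip\noindent\underline{Proof}

\noindent
Applied to the homomorphisms $a\mapsto a^{(i)}$, Lemma (2.1) shows that
$\Delta$ is a Frobenius $n$-homomorphism and that
$$\Phi_n(\Delta)(a_1\otimes\dots\otimes a_n)=
\sum_{\sigma\in\Sigma_n}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}.$$
The right sides span ${\cal S}^nA$, and by (1.1) the left sides are
polynomials in values of $\Delta$. This proves the first assertion.

If $F$ is a ring homomorphism on ${\cal S}^nA$, it follows that $F\Delta$
is a Frobenius $n$-homomorphism and that it determines $F$. Conversely,
given a Frobenius $n$-homomorphism $f$, put $F=\Phi_n(f)/n!$. Repeated use
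of (1.3) gives
$$F\big(\Delta(a_1)\cdots\Delta(a_r)\big)=f(a_1)\cdots f(a_r)
\qquad(r\geq0).$$
These products span ${\cal S}^nA$, so $F$ is a ring homomorphism on
${\cal S}^nA$ with $F\Delta=f$.

\bigskip\noindent{\bf Remark}
The ideal in (2.2) also shows that a Frobenius $n$-homomorphism
$f:A\to B$ becomes a sum of $n$ ring homomorphisms once $B$ is enlarged.
Let $B'$ be the quotient of $B\otimes A^{\otimes n}$ by the ideal generated
by the elements $1\otimes\Delta(a)-f(a)\otimes1$. By (1.3), the linear map
$b\otimes t\mapsto b\,\Phi_n(f)(t)/n!$ vanishes on this ideal and is the
identity on $B$. Hence $B$ embeds in $B'$, where $f$ is the sum of the
homomorphisms $a\mapsto1\otimes a^{(i)}$. For commutative complex algebras
this answers a question in Grinberg's note \cite{Gr}, of when such a
decomposition can be achieved.

\bigskip
\begin{center}
{\bf \S 3 Varieties and compact spaces}
\end{center}

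Write $\Phi_n(A)$ for the set of Frobenius $n$-homomorphisms $A\to{\bf C}$.
Its {\it coordinates} are the functions $f\mapsto f(a)$, for $a\in A$, and
its {\it regular functions} are the polynomials in the coordinates. We
give it the weak topology, the coarsest one in which the coordinates are
continuous. This topology is Hausdorff. The set $\Phi_1(A)$ consists of
the ring homomorphisms, so Theorem (2.2) says that the evaluation map
$${\cal E}:{\rm Sym}^n(\Phi_1(A))\to\Phi_n(A),\qquad
[f_1,\dots,f_n]\mapsto f_1+\dots+f_n,$$
is a bijection. It is continuous for the quotient topology, because
addition is continuous. It remains to examine its inverse.

\bigskip\noindent{\bf (3.1) Theorem}
{\it Let $A$ be finitely generated and let $V$ be the affine variety
$\Phi_1(A)$. Then ${\cal E}:{\rm Sym}^n(V)\to\Phi_n(A)$ is an isomorphism of
varieties and a homeomorphism. In particular this holds for $V={\bf C}^m$
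and $A={\bf C}[u_1,\dots,u_m]$.}

\medskip\noindent\underline{Proof}

\noindent
By definition, the regular functions on ${\rm Sym}^n(V)$ are the symmetric
regular functions on $V^n$. By averaging over $\Sigma_n$, these are the
functions given by elements of ${\cal S}^nA$. The bijection ${\cal E}$
pulls the coordinate $f\mapsto f(a)$ back to the function given by
$\Delta(a)$, and the $\Delta(a)$ generate ${\cal S}^nA$ by (2.3). So
${\cal E}$ identifies the two rings of regular functions and is an
isomorphism of varieties.

Generators $u_1,\dots,u_m$ of $A$ embed $V$ as a closed subspace of
${\bf C}^m$. By $(*)$, the $j$th coordinates of the $n$ points of
${\cal E}^{-1}(f)$ are the roots of a monic polynomial whose coefficients
are continuous in $f$. They are therefore locally bounded. So each point
of $\Phi_n(A)$ has an open neighbourhood $U$ such that ${\cal E}^{-1}(U)$
lies in a compact set. On that set the continuous injection ${\cal E}$ is
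a homeomorphism onto its image, so ${\cal E}^{-1}$ is continuous on $U$.

\bigskip\noindent{\bf (3.2) Theorem}
{\it Let $X$ be a compact Hausdorff space, for example a finite set, and
let $C(X)$ be the algebra of continuous functions $X\to{\bf C}$. Then
$${\rm Sym}^n(X)\to\Phi_n(C(X)),\qquad
[x_1,\dots,x_n]\mapsto\Big(a\mapsto\sum_i a(x_i)\Big),$$
is a homeomorphism. In particular, every Frobenius $n$-homomorphism
$C(X)\to{\bf C}$ is continuous in the supremum norm and is a sum of $n$
continuous ring homomorphisms.}

\medskip\noindent\underline{Proof}

\noindent
We recall the classical case $n=1$ \cite{GK}. Let $g:C(X)\to{\bf C}$ be a
ring homomorphism. If the functions in its kernel had no common zero, then
by compactness the kernel would contain a nowhere vanishing, hence
invertible, function $\sum_j a_j\overline{a_j}$. So they have a common zero
$x$. Since $a-g(a)$ lies in the kernel, $g(a)=a(x)$ for every $a$. The
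point $x$ is unique by Urysohn's lemma.

Theorem (2.2) now shows that the map in the statement is a bijection. It
is continuous, its source is compact and its target is Hausdorff, so it is
a homeomorphism.

\bigskip\noindent{\bf Remark}
Theorem (3.1) gives Corollaries (3.3) and (3.6) of \cite{BR1}. Theorem
(3.2) gives their Theorems (3.1) and (3.7) and Corollary (3.8). The last
two are stated there for continuous functionals only. The statement
without that hypothesis appears in \cite[Theorem 8]{BR2}, and continuity
of Frobenius $n$-homomorphisms is also studied by Gugnin \cite{Gu}.

\end{document}
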